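\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QB}{\overline{\mathbb{Q}}}
\newcommand{\g}{\gamma}
\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\Tr}{Tr}

\title[Northcott numbers via a single trace]
{Northcott numbers for the weighted Weil heights via a single trace}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{weighted Weil height, Northcott number, trace, product formula}
\subjclass[2020]{Primary 11G50}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Okazaki and Sano on fields with
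prescribed Northcott numbers for the weighted Weil heights.
The product formula, applied to one trace, replaces Silverman's inequality and
the computation of relative discriminants.
The proof covers their explicit fields and removes a growth hypothesis for
negative weights.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Let $h$ be the absolute logarithmic Weil height on $\QB$, and write
$\deg(a):=[\Q(a):\Q]$.
Given $\g\in\R$, $A\subset\QB$, and $C>0$, put
\begin{align*}
h_\g(a)&:=\deg(a)^\g h(a),\\
B_\g(A,C)&:=\{a\in A\mid h_\g(a)<C\},\\
\Nor_\g(A)&:=\inf\{C>0\mid B_\g(A,C)\text{ is infinite}\}\in[0,\infty].
\end{align*}
One calls $h_\g$ the \emph{$\g$-weighted Weil height} and $\Nor_\g(A)$ the
corresponding \emph{Northcott number} (see \cite{PTW} and \cite{VV}).

\begin{defn}[\cite{BZ} and \cite{PTW}]
The set $A$ has \emph{$\g$-{\rm(N)}} if $\Nor_\g(A)=\infty$.
It has \emph{$\g$-{\rm(B)}} if $\Nor_\g(\{a\in A\mid h(a)\neq0\})>0$.
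\end{defn}

These are the weighted Northcott and Bogomolov properties.
Following \cite{OS}, let $I_N(A)$ and $I_B(A)$ be the sets of $\g\in\R$ for
which $A$ has $\g$-(N) and $\g$-(B), respectively.
The subject of this note goes back to a question of Vidaux and Videla.

\begin{ques}[{cf.\ \cite[Question 6]{VV}}]\label{Q}
What values does $\Nor_0$ take on the subfields of $\QB$?
\end{ques}

Pazuki, Technau, and Widmer showed that every interval $[c/2,c]$ with $c>0$
contains such a value \cite[Theorem 3]{PTW}.
For $0\leq\g\leq1$ and $\varepsilon>0$, they also found fields with $\g$-(N)
and without $(\g-\varepsilon)$-(B) \cite[Theorem 4]{PTW}.
Okazaki and Sano then proved the theorem below.
Its case (2) with $\g=0$ settles Question \ref{Q}.

\begin{thm}[{\cite[Theorem 1.4]{OS}}]\label{main}
Fix real numbers $\g<1$ and $c>0$.
Each of the following conditions is satisfied by an explicitly constructed
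field $L\subset\QB$.
\begin{enumerate}
\item $I_N(L)=I_B(L)=[\g,\infty)$.
\item $I_N(L)=(\g,\infty)$, $I_B(L)=[\g,\infty)$, and $\Nor_\g(L)=c$.
\item $I_N(L)=I_B(L)=(\g,\infty)$.
\end{enumerate}
\end{thm}

Their fields are towers of extensions $K((p/q)^{1/d})/K$, and the difficulty is
to bound from below the height of every new element at each step.
In \cite{OS}, and in its generalization \cite{OS2}, the bound comes from
Silverman's inequality \cite[Theorem 2]{Si} and an estimate for the relative
discriminant, following a method of Widmer \cite{Wi}.

We keep the fields of \cite{OS} and obtain the lower bound in another way.
A new element has a nonzero coordinate, other than the constant one, in the
power basis.
This coordinate is a trace, so the triangle inequality bounds it at every place,
and the product formula gives what is needed.
Beyond the basic properties of heights and of unramified primes, the whole proof
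uses only Gauss's lemma, Northcott's theorem for number fields, and Bertrand's
postulate.

\subsection*{Outline of this paper}
Section \ref{Pre} explains how to read off $I_N(L)$ and $I_B(L)$ from a tower.
Section \ref{Lower} contains the trace argument.
In Section \ref{Proof}, we state and prove an explicit version of Theorem
\ref{main}, and then discuss its relation to earlier work.

\section{Intervals associated with a tower}\label{Pre}

Consider number fields $\Q=K_0\subset K_1\subset\cdots$ whose relative degrees
$d_i:=[K_i:K_{i-1}]$ are primes tending to infinity.
Put
\[
L:=\bigcup_iK_i,\qquad S_i:=K_i\setminus K_{i-1},\qquad
m_i(\delta):=\inf_{a\in S_i}h_\delta(a)\quad(\delta\in\R).
\]
As $d_i$ is prime, each $a\in S_i$ generates $K_i$ over $K_{i-1}$. Hence
\begin{equation}\label{deg}
d_i\leq\deg(a)\leq d_1\cdots d_i\qquad(a\in S_i).
\end{equation}
The next lemma, a variant of \cite[Lemma 6]{PTW}, handles the three conditions
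of Theorem \ref{main} together.

\begin{lem}\label{tower}
Suppose that $m_i(\g)=d_i^{o(1)}$ and $m_i(\g)\to\lambda$ as $i\to\infty$.
Then $L$ satisfies condition {\rm(1)}, {\rm(2)}, or {\rm(3)} of Theorem
\ref{main} if $\lambda$ is $\infty$, $c$, or $0$, respectively.
\end{lem}

\begin{proof}
Since $h_\delta(a)=\deg(a)^{\delta-\g}h_\g(a)$, the first inequality of
\eqref{deg} gives
\begin{align*}
m_i(\delta)&\geq d_i^{\delta-\g}m_i(\g)\to\infty&&(\delta>\g),\\
m_i(\delta)&\leq d_i^{\delta-\g}m_i(\g)\to0&&(\delta<\g).
\end{align*}
If $C>\lim_im_i(\delta)$, then $B_\delta(L,C)$ meets infinitely many of the
disjoint sets $S_i$.
If $C<\lim_im_i(\delta)$, it lies in a single $K_i$ and is finite by Northcott's
theorem.
So $\Nor_\delta(L)$ equals $0$, $\lambda$, or $\infty$ according as
$\delta<\g$, $\delta=\g$, or $\delta>\g$.
The last case shows that $L$ has only finitely many elements of height zero.
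Thus $L$ has $\delta$-(B) exactly when $\Nor_\delta(L)>0$, and the lemma
follows.
\end{proof}

\section{A lower bound for heights}\label{Lower}

For a place $v$ of a number field $K$, normalize $|\cdot|_v$ so that it restricts
to the usual real or $\ell$-adic absolute value on $\Q$, and extend it to $\QB$
in any way.
Put $n_v:=[K_v:\Q_v]/[K:\Q]$, so that $\sum_{v\mid\infty}n_v=1$.
For an element $a$ of an extension $K'/K$ of degree $d$, set
\[
M_v(a):=\prod_\sigma\max\{1,|\sigma a|_v\},
\]
where $\sigma$ runs over the $d$ embeddings $K'\to\QB$ fixing $K$.
Adding up the definitions of the $d$ equal heights $h(\sigma a)$, we get
\begin{equation}\label{height}
\sum_vn_v\log M_v(a)=d\,h(a).
\end{equation}
For finite $v$, Gauss's lemma \cite[Lemma 1.6.3]{BG} says that the largest
absolute value of the coefficients of a polynomial is multiplicative.
Applied to $\prod_\sigma(X-\sigma a)\in K[X]$, it shows that
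\begin{equation}\label{Gauss}
M_v(a)\in|K^\times|_v\qquad(v\nmid\infty).
\end{equation}

\begin{prop}\label{key}
Let $p<q$ be primes unramified in a number field $K$.
Let $\theta^d=p/q$, where $d\geq2$ is an integer.
Then
\[
h(a)\geq\frac{\log p-\log d}{d}\qquad\text{for all }a\in K(\theta)\setminus K.
\]
\end{prop}

\begin{proof}
The polynomial $X^d-p/q$ is Eisenstein at any prime of $K$ above $p$, so
$[K(\theta):K]=d$.
Write $a=\sum_{k=0}^{d-1}x_k\theta^k$ with $x_k\in K$, and choose $j\geq1$ with
$x_j\neq0$.
Put $\omega:=q\theta^j$.
Every conjugate of $\omega$ satisfies
\[
(\sigma\omega)^d=p^jq^{d-j},\qquad 0<j<d.
\]
Since $\theta^k$ has trace zero for $0<|k|<d$, we have
\[
t:=\sum_\sigma\frac{\sigma a}{\sigma\omega}
=\Tr_{K(\theta)/K}\Bigl(\frac a\omega\Bigr)=\frac{d\,x_j}{q}\in K^\times.
\]
We estimate this sum at each place $v$ of $K$, using $|\sigma a|_v\leq M_v(a)$.
\begin{itemize}
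\item
If $v\mid\infty$, then $|\sigma\omega|_v\geq p$, so $|t|_v\leq(d/p)M_v(a)$.
\item
If $v$ is finite and $v\nmid pq$, then $|\sigma\omega|_v=1$, so
$|t|_v\leq M_v(a)$.
\item
If $v\mid\ell$ with $\ell\in\{p,q\}$, then $|\sigma\omega|_v>1/\ell$, so
$|t|_v<\ell M_v(a)$.
By \eqref{Gauss}, both $|t|_v$ and $M_v(a)$ lie in $|K^\times|_v$.
This group is $\ell^{\Z}$ because $\ell$ is unramified in $K$.
Hence $|t|_v\leq M_v(a)$ here too.
\end{itemize}
The product formula and \eqref{height} now give
\[
0=\sum_vn_v\log|t|_v\leq\log(d/p)+d\,h(a).\qedhere
\]
\end{proof}

\section{Prescribing Northcott numbers}\label{Proof}

\subsection{Proof of Theorem \ref{main}}
Theorem \ref{main} follows from the next statement and the remark after it.

\begin{thm}\label{explicit}
Fix $\g<1$ and $c>0$, and let $f(x)$ be one of the functions $\log x$, $c$,
$1/\log x$.
For primes $d_1<d_2<\cdots$, put
\[
D_i:=d_1\cdots d_i,\qquad w_i:=\min\{d_i^\g,D_i^\g\},\qquad
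T_i:=\exp\bigl(f(d_i)d_i/w_i\bigr).
\]
Suppose that $p_1<q_1<p_2<q_2<\cdots$ are primes with
$T_i\leq p_i<q_i\leq4T_i$, and let $\theta_i^{d_i}=p_i/q_i$.
Then $L:=\Q(\theta_1,\theta_2,\ldots)$ satisfies condition {\rm(1)}, {\rm(2)},
or {\rm(3)} of Theorem \ref{main} according as $f(x)$ is $\log x$, $c$, or
$1/\log x$.
\end{thm}

\begin{rem}
Such primes can be chosen recursively, starting from $d_0=q_0=1$.
Take for $d_i$ the least prime above $d_{i-1}$ for which $T_i\geq q_{i-1}$.
It exists because $\log T_i\geq f(d_i)d_i^{1-\g}$ and $\g<1$.
Then take for $p_i<q_i$ the first two primes above $T_i$.
Bertrand's postulate gives $q_i\leq2p_i\leq4T_i$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{explicit}]
Put $K_i:=\Q(\theta_1,\ldots,\theta_i)$.
The degrees $\deg(\theta_j)=d_j$ are distinct primes, so $[K_i:\Q]=D_i$, and we
are in the setting of Section \ref{Pre}.
We shall show that
\begin{equation}\label{goal}
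m_i(\g)=f(d_i)+O(d_i^{-\eta}\log d_i)\qquad(i\to\infty)
\end{equation}
for some $\eta>0$.
For each of the three functions $f$, this implies
$m_i(\g)\sim f(d_i)=d_i^{o(1)}$, so Lemma \ref{tower} completes the proof.

\smallskip\noindent\emph{Lower bound.}
Only $d_j$, $p_j$, and $q_j$ can ramify in $\Q(\theta_j)$.
For large $i$ we have $p_i\geq T_i>d_i$, so $p_i$ and $q_i$ exceed all these
primes for $j<i$.
They are therefore unramified in the compositum $K_{i-1}$.
For $a\in S_i$, \eqref{deg} and Proposition \ref{key} give
\[
h_\g(a)\geq w_ih(a)\geq\frac{w_i}{d_i}(\log T_i-\log d_i)
\geq f(d_i)-d_i^{\g-1}\log d_i.
\]

\smallskip\noindent\emph{Upper bound.}
For every $i$,
\begin{equation}\label{up}
w_ih(\theta_i)=\frac{w_i}{d_i}\log q_i\leq f(d_i)+d_i^{\g-1}\log4.
\end{equation}
If $\g\geq0$, the left side is $h_\g(\theta_i)$, and \eqref{goal} follows.

If $\g<0$, we use $b:=\theta_1\cdots\theta_i\in S_i$ instead.
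For $j\leq i$, the power $b^{D_i/d_j}$ is a nonzero rational multiple of
$\theta_j^{D_i/d_j}$, which has degree $d_j$.
So every $d_j$ divides $\deg(b)$, and $\deg(b)^\g=D_i^\g=w_i$.
For $j<i$, we have $w_jh(\theta_j)=O(\log d_i)$ by \eqref{up}, and
$w_i/w_j=(d_{j+1}\cdots d_i)^\g\leq2^{\g(i-1-j)}d_i^\g$.
Summing a geometric series, we obtain
\[
h_\g(b)\leq w_i\sum_{j\leq i}h(\theta_j)=w_ih(\theta_i)+O(d_i^\g\log d_i).
\]
Together with \eqref{up}, this proves \eqref{goal}.
\end{proof}

\subsection{Comparison with earlier work}

The fields of Theorem \ref{explicit}, the three functions $f$, and the test
elements $\theta_i$ and $\theta_1\cdots\theta_i$ are all due to Okazaki and Sano.
The radicals $(p/q)^{1/d}$ had appeared before in work on small generators of
number fields (see \cite{Ru} and \cite{VW}).
Theorem \ref{explicit} contains \cite[Theorem 4.1]{OS}, which for $\g<0$ also
assumes that $i\,d_i^\g\log d_i\to0$.
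The single estimate \eqref{goal} replaces the six cases treated there.

The main simplification is Proposition \ref{key}.
Its counterpart \cite[Proposition 3.3]{OS} first bounds the discriminant of
$\Q(\theta_i)$ through the different at the totally ramified primes.
It then passes to $K_i/K_{i-1}$ by using the tower formula for discriminants
twice.
Finally it invokes Silverman's inequality, which itself rests on a determinant
estimate.
None of these steps occurs above.
The trace argument also shows why two primes are useful.
The number $\omega=(p^jq^{d-j})^{1/d}$ has archimedean size at least $p$ for
every $j$, while its orders at $p$ and $q$ are less than $1$ and disappear on
rounding.

Isolating a coordinate by means of conjugates is not a new idea.
Gaudron and R\'emond \cite[Exemple 4.6]{GR} and Pazuki, Technau, and Widmer
\cite[Section 3]{PTW} used the orthogonality of roots of unity to bound the house
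of algebraic integers in radical towers.
Dubickas \cite[Theorem 1]{Du} used coordinates in the power basis to bound the
Mahler measure of generators of pure fields, and Widmer \cite{Wi2} extended his
argument.
These last two bounds are over $\Q$ and are designed for fixed $d$; the constant
in \cite{Wi2} is $d^{-(2d-1)}$.
Theorem \ref{main} needs a bound that is uniform in the base field and loses much
less as $d$ grows.
Proposition \ref{key} provides it: rounding at $p$ and $q$ removes all dependence
on $K$, and the loss is only a factor $d$.

\begin{rem}
The error term $(\log d)/d$ in Proposition \ref{key} is about twice the one that
Silverman's inequality gives.
This has no effect on Theorem \ref{main}.
It does matter for the supplementary example \cite[Proposition 5.1]{OS}, in which
$\g=1$ and $p_i=d_i$.
One can take $d_i^2\leq p_i<q_i\leq4d_i^2$ and $q_i<p_{i+1}$ instead.
Then Proposition \ref{key} and the element $\theta_i$ give
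$\log d_i\leq m_i(1)\leq\log(4d_i^2)$, and Lemma \ref{tower}, whose proof does
not use $\g<1$, yields $I_N(L)=I_B(L)=[1,\infty)$.
\end{rem}

\begin{thebibliography}{PTW}

\bibitem[BG]{BG}
E.~Bombieri and W.~Gubler,
\emph{Heights in Diophantine Geometry},
Cambridge University Press, 2006.

\bibitem[BZ]{BZ}
E.~Bombieri and U.~Zannier,
\emph{A note on heights in certain infinite extensions of $\Q$},
Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. \textbf{12} (2001), 5--14.

\bibitem[Du]{Du}
A.~Dubickas,
\emph{Minimal Mahler measures for generators of some fields},
Rev. Mat. Iberoam. \textbf{39} (2023), 269--282.

\bibitem[GR]{GR}
\'E.~Gaudron and G.~R\'emond,
\emph{Corps de Siegel},
J. Reine Angew. Math. \textbf{726} (2017), 187--247.

\bibitem[OS]{OS}
M.~Okazaki and K.~Sano,
\emph{Northcott numbers for the weighted Weil heights},
Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. \textbf{34} (2023), 127--144;
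arXiv:2204.04446.

\bibitem[OS2]{OS2}
M.~Okazaki and K.~Sano,
\emph{Northcott numbers for generalized weighted Weil heights},
Acta Arith. \textbf{217} (2025), 235--259.

\bibitem[PTW]{PTW}
F.~Pazuki, N.~Technau, and M.~Widmer,
\emph{Northcott numbers for the house and the Weil height},
Bull. Lond. Math. Soc. \textbf{54} (2022), 1873--1897.

\bibitem[Ru]{Ru}
W.~M.~Ruppert,
\emph{Small generators of number fields},
Manuscripta Math. \textbf{96} (1998), 17--22.

\bibitem[Si]{Si}
J.~H.~Silverman,
\emph{Lower bounds for height functions},
Duke Math. J. \textbf{51} (1984), 395--403.

\bibitem[VW]{VW}
J.~D.~Vaaler and M.~Widmer,
\emph{Number fields without small generators},
Math. Proc. Cambridge Philos. Soc. \textbf{159} (2015), 379--385.

\bibitem[VV]{VV}
X.~Vidaux and C.~R.~Videla,
\emph{A note on the Northcott property and undecidability},
Bull. Lond. Math. Soc. \textbf{48} (2016), 58--62.

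\bibitem[Wi]{Wi}
M.~Widmer,
\emph{On certain infinite extensions of the rationals with Northcott property},
Monatsh. Math. \textbf{162} (2011), 341--353.

\bibitem[Wi2]{Wi2}
M.~Widmer,
\emph{A short remark on the $\ell$-torsion part of class groups},
preprint (2026), arXiv:2603.08121.

\end{thebibliography}

\end{document}
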